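\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Segal--Bargmann transform and spherical means]{A short proof of the
Segal--Bargmann theorems for compact quotients of symmetric spaces of the
complex type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Gamma\backslash G/K$ be a compact locally symmetric manifold, with $G$
complex semisimple. Hall and Mitchell proved an inversion formula, an isometry
formula, and a surjectivity theorem for the Segal--Bargmann transform on $X$. We
derive all three from the Taylor series of a weighted spherical mean. Green's
identity determines the series, Liouville's theorem converts it into a series
for averages of $|F|^{2}$, and integration against a Gaussian turns each of
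these into an exponential series. Orbital integrals, Bergman spaces, and
eigenfunction bounds are not needed. The proof also gives uniform convergence in
the inversion formula under the optimal Sobolev hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Segal--Bargmann transforms}

Fix $t>0$. If $f\in L^{2}(\mathbb{R}^{d})$, the solution $F=e^{t\Delta/2}f$ of
the heat equation is the restriction of an entire function, called the
Segal--Bargmann transform of $f$ \cite{Ba,Se}. Gaussian averages in the imaginary
directions recover $f$ from $F$ and $\Vert f\Vert^{2}$ from $|F|^{2}$, and
finiteness of the second average characterizes the range of the heat operator.
These three statements are known as the inversion formula, the isometry formula,
and the surjectivity theorem.

\subsection{Compact and noncompact symmetric spaces}

The corresponding theorems are due to Hall \cite{H1,H2} for compact Lie groups
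and to Stenzel \cite{St} for symmetric spaces of compact type. On a symmetric
space $G/K$ of noncompact type, $F$ in general continues holomorphically for only
a finite distance in the imaginary directions. Kr\"{o}tz, \'{O}lafsson, and
Stanton \cite{KOS} obtained an isometry formula in this setting by applying a
shift operator to orbital integrals. For complex $G$, Hall and Mitchell
\cite{HM1,HM2} showed that one can instead integrate up to a small radius $R$,
continue the result analytically in $R$, and let $R\rightarrow\infty$. They went
on to treat compact quotients of these spaces \cite{HM3} and odd-dimensional
hyperbolic spaces \cite{HM4}. Our purpose is to give a simpler proof of the main
results of \cite{HM3}.

\subsection{Compact quotients in the complex case}

Let $G$ be a connected complex semisimple group with trivial center, let $K$ be
a maximal compact subgroup, and give $G/K$ any $G$-invariant metric. Let
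$X=\Gamma\backslash G/K$, where the discrete subgroup $\Gamma\subset G$ acts
freely and cocompactly. We write $d=\dim X$, $\Delta\leq0$ for the Laplacian, and
$\rho$ for the half-sum of the positive restricted roots, counted with
multiplicity.

For small $R$, the tube $T^{R}(X)=\{(x,Y)\in T(X):|Y|<R\}$, with its adapted
complex structure, is a complexification of $X$ in which $(x,Y)=\exp_{x}iY$. Its
fiber over $x$ is denoted $T_{x}^{R}(X)$. If $j_{x}$ is the Jacobian of
$\exp_{x}$, then $j_{x}^{\mathrm{c}}(Y)^{1/2}$ denotes the analytic continuation
of $j_{x}^{1/2}$ to $iY$; it takes both signs. (See Section \ref{setup.sec}.) For
$F$ holomorphic on $T^{R_{1}}(X)$ and $0<R<R_{1}$, set
\[
G_{F}(R)=e^{t|\rho|^{2}}\int_{X}\int_{T_{x}^{R}(X)}|F(\exp_{x}iY)|^{2}
j_{x}^{\mathrm{c}}(2Y)^{1/2}\frac{e^{-|Y|^{2}/t}}{(\pi t)^{d/2}}\,dY\,dx,
\]
and, when $F|_{X}=e^{t\Delta/2}f$,
\[
(A_{t,R}f)(x)=e^{t|\rho|^{2}/2}\int_{T_{x}^{R}(X)}F(\exp_{x}iY)
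j_{x}^{\mathrm{c}}(Y)^{1/2}\frac{e^{-|Y|^{2}/2t}}{(2\pi t)^{d/2}}\,dY.
\]

\begin{theorem}
\label{main.thm}There is an $R_{0}>0$ such that $e^{t\Delta/2}f$ extends
holomorphically to $T^{R_{0}}(X)$ for every $f\in L^{2}(X)$. For any such
$R_{0}$, the following hold.

The \textbf{inversion formula}. The map $R\mapsto A_{t,R}$ extends from
$(0,R_{0})$ to a norm-analytic map of $(0,\infty)$ into the bounded operators
from $L^{2}(X)$ to $C(X)$. For every $f\in L^{2}(X)$,
\[
\lim_{R\rightarrow\infty}A_{t,R}f=f\quad\text{in }L^{2}(X).
\]
If $f$ is in the domain of $(-\Delta)^{l}$ for some $l>d/4$, the convergence is
uniform on $X$.

The \textbf{isometry formula}. If $f\in L^{2}(X)$ and $F=e^{t\Delta/2}f$, then
$G_{F}$ extends real-analytically from $(0,R_{0})$ to $(0,\infty)$, and
\[
\lim_{R\rightarrow\infty}G_{F}(R)=\Vert f\Vert_{L^{2}(X)}^{2}.
\]

The \textbf{surjectivity theorem}. Let $F$ be holomorphic on any tube
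$T^{R_{1}}(X)$ that carries the adapted complex structure. If $G_{F}$ extends
real-analytically to $(0,\infty)$ and the extension has a finite limit at
infinity, then $F|_{X}=e^{t\Delta/2}f$ for exactly one $f\in L^{2}(X)$.
\end{theorem}

This contains Theorems 4, 5, 13, and 14 of \cite{HM3}, in the numbering of the
arXiv version. The inversion statement is somewhat stronger than the one there,
which asserts weak analyticity on $L^{2}(X)$ and assumes $l>(3d^{2}-d)/4$ for the
pointwise conclusions. The threshold $d/4$ cannot be lowered: each $A_{t,R}f$ is
continuous, whereas the domain of $(-\Delta)^{d/4}$ contains unbounded functions.

\subsection{Remarks on the methods}

Put $L=-\Delta-|\rho|^{2}$. We show that the mean of $F$ over a geodesic sphere,
weighted by $j_{x}^{1/2}$, has Taylor coefficients that are universal multiples
of $L^{k}F(x)$. Sliding each geodesic segment along itself then shows that the
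weighted mean of $|F|^{2}$ over the boundary of a tube has Taylor coefficients
that are universal multiples of $\langle F,L^{k}F\rangle$. Both computations take
place at real points, and both apply to every holomorphic $F$, whether or not it
is in the range of the heat operator. What remains is termwise integration of
power series.

The only earlier proof known to us is that of \cite{HM3}. It reaches the isometry
formula through a measurable trivialization of $T(X)$, generalized polar
coordinates, and double orbital integrals over $\Gamma\backslash G$, followed by a
separate analyticity lemma to pass from radius $R_{0}/2$ to $R_{0}$. Here these
steps are replaced by the identity (\ref{shift}). For surjectivity, \cite{HM3}
builds a weighted Bergman space and proves that the continued eigenfunctions form
a basis of it. We never expand $F$ in eigenfunctions off $X$, so this step
disappears. For inversion, Green's identity replaces radialization, the
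intertwining formula, and a Euclidean mean value lemma, while the Sobolev
embedding replaces Weyl's law and the sup-norm bounds for eigenfunctions.

Several of the underlying ideas are old. The Euclidean form of our mean value
expansion is Pizzetti's formula \cite{P}. Spherical means weighted by $j^{1/2}$
occur in Helgason's solution of the wave equation for complex $G$
\cite[Ch.~V, \S 5]{He3}, and Lemma \ref{u.lem} is a classical special case of the
intertwining formula. Reducing isometry to inversion by a shift to the midpoint
is the idea of the holomorphic change of variable in \cite{H2,St,HM3}. On the
line, the expansion of the Gaussian norm of $F$ in terms of the $L^{2}$ norms of
its derivatives appears in work of Hayashi and Saitoh \cite{HS}. Finally,
positivity is already used to control the continuation in $R$ in
\cite[Sec.~7]{HM2}; we use it in the form of Pringsheim's theorem. No result of
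\cite{HM1,HM2,HM3} is assumed below.

\section{Set-up\label{setup.sec}}

We first list the standard geometric facts that we use; see \cite{He1} and
\cite[Ch.~I, \S 5; Ch.~II, \S 3]{He2}. Let
$\mathfrak{g}=\mathfrak{k}+\mathfrak{p}$ be the Cartan decomposition,
$\mathfrak{a}\subset\mathfrak{p}$ a maximal abelian subspace, and
$\mathfrak{a}^{+}$ the closed positive chamber. Since $G$ is complex, the
restricted roots form a reduced system and all have multiplicity $2$, so that
$\rho=\sum_{\alpha>0}\alpha$. On $\mathfrak{a}$, put
\[
D=\prod_{\alpha>0}\sinh\alpha,\qquad P=\prod_{\alpha>0}\alpha.
\]
The exponential map $\mathfrak{p}\rightarrow G/K$ is a diffeomorphism. Its
Jacobian $j$ is $K$-invariant and equals $(D/P)^{2}$ on $\mathfrak{a}$. If $u$ is
a smooth $K$-invariant function on $G/K$, regarded also as a function on
$\mathfrak{a}$, then in the interior of $\mathfrak{a}^{+}$
\begin{equation}
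\Delta u=\Delta_{\mathfrak{a}}u+\frac{2\langle\nabla D,\nabla u\rangle}{D}
=\frac{\Delta_{\mathfrak{a}}(Du)-u\,\Delta_{\mathfrak{a}}D}{D}. \label{radial}
\end{equation}
Weyl's denominator formula \cite[\S 24.3]{Hu} says that $D$ is a constant
multiple of $\sum_{w}(\det w)e^{w\rho}$, where $w$ runs over the Weyl group.

Let $S(X)$ be the unit tangent bundle and $dv$ the rotation-invariant probability
measure on its fiber $S_{x}$. By Liouville's theorem, the geodesic flow preserves
the measure $dv\,dx$. The geodesic with initial velocity $v\in S(X)$ has the form
$\gamma_{v}(s)=\Gamma ge^{sH}K$, with $g\in G$ and a unique unit vector
$H=H(v)\in\mathfrak{a}^{+}$, which depends continuously on $v$. Shifting the
parameter $s$ changes only $g$, so $H(v)$ is invariant under the geodesic flow.
The same is therefore true of
\[
J(z,v)=\prod_{\alpha>0}\frac{\sinh z\alpha(H(v))}{z\alpha(H(v))},\qquad
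z\in\mathbb{C}.
\]
This function is jointly continuous and is entire in $z$. For real $s$ and $r$
and $v\in S_{x}$,
\[
J(s,v)=j_{x}(sv)^{1/2},\qquad J(ir,v)=j_{x}^{\mathrm{c}}(rv)^{1/2}.
\]

For small $R$, there is a unique complex structure on $T^{R}(X)$, the adapted
one, for which all the maps
\[
s+ir\longmapsto\gamma_{v}(s+ir):=(\gamma_{v}(s),r\dot{\gamma}_{v}(s)),\qquad
|r|<R,
\]
are holomorphic. It makes $T^{R}(X)$ a complexification of the real-analytic
manifold $X$ \cite{GS,LS,Sz}. In this notation, $\gamma_{v}(ir)=\exp_{x}(irv)$.

Let $\{\psi_{n}\}$ be a real orthonormal basis of $L^{2}(X)$ with
$-\Delta\psi_{n}=\lambda_{n}\psi_{n}$. The eigenvalues of $L$ are
$\mu_{n}=\lambda_{n}-|\rho|^{2}\geq-|\rho|^{2}$, and only finitely many are
negative. For $l\geq0$, the domain of $(-\Delta)^{l}$ carries the norm given by
\[
\Vert f\Vert_{l}^{2}=\sum_{n}(1+\lambda_{n})^{2l}|\langle\psi_{n},f\rangle|^{2}.
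\]
By Sobolev's theorem, it embeds continuously in $C(X)$ when $l>d/4$.

As in \cite{HM3}, the existence of $R_{0}$ in Theorem \ref{main.thm} comes from
the well-known analyticity of the heat kernel. To see the latter, observe that
the kernel $\kappa(x,y)$ of $e^{t\Delta/2}$ is the value at $s=0$ of
\[
\sum_{n}e^{-t\lambda_{n}/2}\cosh\bigl(s\sqrt{2\lambda_{n}}\bigr)\psi_{n}(x)
\psi_{n}(y).
\]
Heat operators on $X$ have finite trace, so this series converges in
$L^{2}(X\times X)$, locally uniformly in $s$. Its sum is weakly harmonic on
$X\times X\times\mathbb{R}$, hence real-analytic by elliptic regularity. By
compactness, $\kappa$ extends holomorphically to some
$T^{R_{0}}(X)\times T^{R_{0}}(X)$, and $\int_{X}\kappa(\cdot,y)f(y)\,dy$ is the
required extension of $e^{t\Delta/2}f$.

Finally, define positive numbers $b_{k}$ and a function $\Phi$ by
\begin{equation}
b_{0}=1,\qquad b_{k}=\frac{b_{k-1}}{2k(d+2k-2)},\qquad
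\Phi(w)=\sum_{k\geq0}b_{k}w^{k}. \label{bk}
\end{equation}
Then $b_{k}\leq(k!)^{-2}$, so $\Phi$ is entire. Let
$q_{t}(r)=|S^{d-1}|(2\pi t)^{-d/2}r^{d-1}e^{-r^{2}/2t}$ be the radial density of
the Gaussian on $\mathbb{R}^{d}$. Integration by parts shows that its moment of
order $2k$ is $t(d+2k-2)$ times its moment of order $2k-2$. Hence
\begin{equation}
\int_{0}^{\infty}b_{k}r^{2k}q_{t}(r)\,dr=\frac{(t/2)^{k}}{k!},\qquad
\int_{0}^{\infty}\Phi(r^{2}\mu)q_{t}(r)\,dr=e^{t\mu/2}\quad(\mu\in\mathbb{R}).
\label{gauss}
\end{equation}
The second identity follows from the first by termwise integration, which is
justified by comparison with the series for $|\mu|$.

\section{The inversion formula\label{inv.sec}}

Consider the weighted spherical mean
\[
M_{F}(x,z)=\int_{S_{x}}F(\gamma_{v}(z))J(z,v)\,dv.
\]
If $F\in C^{\infty}(X)$, this is a smooth function on $X\times\mathbb{R}$, and it
is even in the second variable (replace $v$ by $-v$). If $F$ is holomorphic on
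$T^{R_{1}}(X)$, it is also defined and holomorphic in $z$ on the strip
$|\operatorname{Im}z|<R_{1}$. We state the two results that lead to the inversion
formula and then give the proofs.

\begin{proposition}[Mean Value Expansion]
\label{mean.prop}If $F$ is holomorphic on $T^{R_{1}}(X)$, then
\[
M_{F}(x,z)=\sum_{k\geq0}b_{k}(-z^{2})^{k}(L^{k}F)(x),\qquad x\in X,\ |z|<R_{1}.
\]
\end{proposition}

\begin{theorem}[Partial Inversion Formula]
\label{partial.thm}For $R>0$, let
\[
m_{R}(\mu)=e^{-t\mu/2}\int_{0}^{R}\Phi(r^{2}\mu)q_{t}(r)\,dr.
\]
Then $A_{t,R}=m_{R}(L)$ for $R<R_{0}$. Moreover, $R\mapsto m_{R}(L)$ is the
restriction of an entire function with values in the bounded operators from
$L^{2}(X)$ to $C(X)$.
\end{theorem}

The hypothesis that $G$ is complex enters through the following lemma.

\begin{lemma}
\label{u.lem}The smooth function $u(e^{Y}K)=j(Y)^{-1/2}$ on $G/K$ satisfies
$\Delta u=-|\rho|^{2}u$.
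\end{lemma}

\begin{proof}
The denominator formula gives $\Delta_{\mathfrak{a}}D=|\rho|^{2}D$. The
lowest-order term in the Taylor series of $D$ is $P$, so comparing terms of
degree $\deg P-2$ gives $\Delta_{\mathfrak{a}}P=0$. Since $Du=P$, formula
(\ref{radial}) proves the claim on a dense subset of $G/K$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean.prop}]
Let $F$ be any smooth function on $X$. Lift it to $G/K$ and translate, so that
$x$ corresponds to the identity coset. On the ball $B$ of radius $s$ about that
point, Green's identity and Lemma \ref{u.lem} give
\[
\int_{\partial B}u^{2}\,\partial_{r}(F/u)=\int_{B}(u\Delta F-F\Delta u)
=-\int_{B}u\,LF.
\]
In geodesic polar coordinates, the volume element is
$|S^{d-1}|u^{-2}r^{d-1}\,dr\,dv$, and $M_{F}(x,r)$ is the $dv$-average of $F/u$.
The identity therefore reads
\[
s^{d-1}\partial_{s}M_{F}(x,s)=-\int_{0}^{s}M_{LF}(x,r)\,r^{d-1}\,dr.
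\]
Let $a_{k}(F)$ be the Taylor coefficient of $s^{2k}$ in $M_{F}(x,s)$. Then
$a_{0}(F)=F(x)$, and for $k\geq1$ the coefficients of $s^{d+2k-2}$ on the two
sides give
\[
2k\,a_{k}(F)=-\frac{a_{k-1}(LF)}{d+2k-2}.
\]
By (\ref{bk}) and induction, $a_{k}(F)=(-1)^{k}b_{k}(L^{k}F)(x)$. When $F$ is
holomorphic on $T^{R_{1}}(X)$, the even function $M_{F}(x,\cdot)$ is holomorphic
on the disk $|z|<R_{1}$, and so equals its Taylor series there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial.thm}]
If $F=e^{t\Delta/2}f$, then $e^{t|\rho|^{2}/2}F=e^{-tL/2}f$. Thus polar
coordinates in $T_{x}(X)$ and Proposition \ref{mean.prop} give, for $R<R_{0}$,
\begin{align*}
(A_{t,R}f)(x) & =e^{t|\rho|^{2}/2}\int_{0}^{R}M_{F}(x,ir)q_{t}(r)\,dr\\
& =\int_{0}^{R}\sum_{k\geq0}b_{k}r^{2k}(L^{k}e^{-tL/2}f)(x)\,q_{t}(r)\,dr.
\end{align*}
By Sobolev's theorem, $e^{-tL/4}$ is bounded from $L^{2}(X)$ to $C(X)$. For
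$\mu\geq-|\rho|^{2}$ we have $|\mu|-\mu\leq2|\rho|^{2}$, and so
\[
|\mu|^{k}e^{-t\mu/4}\leq k!\,(4/t)^{k}e^{t(|\mu|-\mu)/4}
\leq k!\,(4/t)^{k}e^{t|\rho|^{2}/2}.
\]
It follows that $b_{k}L^{k}e^{-tL/2}$ has norm at most $C(4/t)^{k}/k!$ as an
operator from $L^{2}(X)$ to $C(X)$. The series
$\sum_{k}b_{k}r^{2k}L^{k}e^{-tL/2}$ is therefore entire in $r$ for this norm. As
$q_{t}$ is also entire, the integral of their product from $0$ to $R$ is entire in
$R$. Applying this integral to each $\psi_{n}$ shows that it equals $m_{R}(L)$ for
all $R>0$.
\end{proof}

\begin{proof}[Proof of the inversion formula in Theorem \ref{main.thm}]
Theorem \ref{partial.thm} provides the extension, $A_{t,R}=m_{R}(L)$. By
(\ref{gauss}) and the inequality $|\Phi(w)|\leq\Phi(|w|)$,
\[
\lim_{R\rightarrow\infty}m_{R}(\mu_{n})=1,\qquad
|m_{R}(\mu_{n})|\leq e^{t(|\mu_{n}|-\mu_{n})/2}\leq e^{t|\rho|^{2}}.
\]
By dominated convergence, $\Vert m_{R}(L)f-f\Vert_{l}\rightarrow0$ whenever
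$\Vert f\Vert_{l}<\infty$. Taking $l=0$ gives convergence in $L^{2}(X)$, and
taking $l>d/4$ gives uniform convergence.
\end{proof}

\section{The isometry formula}

\subsection{Strategy}

The inner product of $F$ with $M_{F}(\cdot,2s)$ is a weighted average, over
geodesic segments of length $2s$, of $\overline{F}$ at one end times $F$ at the
other. If the segments are parametrized from their midpoints, the ends are
$\gamma_{v}(-s)$ and $\gamma_{v}(s)$. On continuing to imaginary $s$, the two
factors become complex conjugates of each other. This lets us read off the Taylor
series of the average of $|F|^{2}$ from Proposition \ref{mean.prop}.

\subsection{The geodesic flow and the partial isometry formula}

In what follows, $F$ is an arbitrary holomorphic function on a tube
$T^{R_{1}}(X)$. Inner products are taken in $L^{2}(X)$ and are conjugate-linear in
the first factor.

\begin{theorem}[Partial Isometry Formula]
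\label{isom.thm}The power series
\[
h(r)=\sum_{k\geq0}b_{k}(2r)^{2k}\langle F,L^{k}F\rangle
\]
converges for $|r|<R_{1}$, and for $0<R<R_{1}$ we have
\begin{equation}
G_{F}(R)=e^{t|\rho|^{2}}\int_{0}^{R}h(r)q_{t/2}(r)\,dr. \label{gf}
\end{equation}
\end{theorem}

\begin{proof}
For $|\operatorname{Im}z|<R_{1}$, let
\[
N(z)=\int_{X}\int_{S_{x}}\overline{F(\gamma_{v}(-\bar{z}))}\,F(\gamma_{v}(z))
J(2z,v)\,dv\,dx.
\]
The integrand is jointly continuous and is holomorphic in $z$, and $S(X)$ is
compact, so $N$ is holomorphic. For real $z=s$, replace $v$ by its image under the
geodesic flow at time $s$. This preserves both $dv\,dx$ and $J$, so
\begin{equation}
N(s)=\int_{X}\int_{S_{x}}\overline{F(x)}\,F(\gamma_{v}(2s))J(2s,v)\,dv\,dx
=\langle F,M_{F}(\cdot,2s)\rangle. \label{shift}
\end{equation}
Differentiate under the integral at $s=0$. By Proposition \ref{mean.prop}, the
Taylor series of $N$ is $\sum_{k}b_{k}(-4z^{2})^{k}\langle F,L^{k}F\rangle$, and
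it converges to $N$ on the disk $|z|<R_{1}$. Setting $z=ir$ with $0\leq r<R_{1}$,
we obtain
\[
h(r)=N(ir)=\int_{X}\int_{S_{x}}|F(\exp_{x}irv)|^{2}
j_{x}^{\mathrm{c}}(2rv)^{1/2}\,dv\,dx.
\]
Now (\ref{gf}) is the definition of $G_{F}$ written in polar coordinates.
\end{proof}

\subsection{The global isometry formula}

Let $c_{n}=\langle\psi_{n},F\rangle$. Since $F|_{X}$ is smooth,
$\langle F,L^{k}F\rangle=\sum_{n}|c_{n}|^{2}\mu_{n}^{k}$, with absolute
convergence. Thus $h$ is majorized coefficientwise by the power series
\[
h^{\ast}(r)=\sum_{k\geq0}b_{k}(2r)^{2k}\sum_{n}|c_{n}|^{2}|\mu_{n}|^{k}.
\]
By (\ref{gauss}), $\int_{0}^{\infty}b_{k}(2r)^{2k}q_{t/2}(r)\,dr=t^{k}/k!$, so
Tonelli's theorem gives
\begin{equation}
\int_{0}^{\infty}h^{\ast}(r)q_{t/2}(r)\,dr=\sum_{n}|c_{n}|^{2}e^{t|\mu_{n}|},
\label{tonelli}
\end{equation}
where both sides may be infinite. Because $|\mu_{n}|$ and $\lambda_{n}$ differ by
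at most $|\rho|^{2}$, the quantity (\ref{tonelli}) is finite exactly when
$\sum_{n}|c_{n}|^{2}e^{t\lambda_{n}}<\infty$, that is, exactly when
$F|_{X}=e^{t\Delta/2}f$ for some $f\in L^{2}(X)$. In that case $f$ is unique,
since necessarily $f=\sum_{n}c_{n}e^{t\lambda_{n}/2}\psi_{n}$.

\begin{proof}[Proof of the isometry formula in Theorem \ref{main.thm}]
If $F=e^{t\Delta/2}f$, then (\ref{tonelli}) is finite. In particular,
$h^{\ast}(r)$ converges for arbitrarily large $r$. Hence $h$ is entire, and
(\ref{gf}) defines the analytic extension of $G_{F}$. Finiteness of
(\ref{tonelli}) also allows us to repeat the computation without the absolute
values on $\mu_{n}$, which yields
\[
\lim_{R\rightarrow\infty}G_{F}(R)=e^{t|\rho|^{2}}\sum_{n}|c_{n}|^{2}e^{t\mu_{n}}
=\sum_{n}|c_{n}|^{2}e^{t\lambda_{n}}=\Vert f\Vert_{L^{2}(X)}^{2}.\qedhere
\]
\end{proof}

\subsection{The surjectivity theorem}

We need one classical fact about power series, whose proof we recall.

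\begin{lemma}[Pringsheim]
\label{pring.lem}Suppose that a real-analytic function $\varphi$ on $(0,\infty)$
is given on some interval $(0,\varepsilon)$ by a series $\sum_{k}p_{k}r^{k}$ with
all $p_{k}\geq0$. Then the series has infinite radius of convergence.
\end{lemma}

\begin{proof}
Suppose the radius $\sigma$ is finite. The series equals $\varphi$ on
$(0,\sigma)$. Differentiating $m$ times and letting $r\uparrow\sigma$, monotone
convergence gives $\varphi^{(m)}(\sigma)/m!=\sum_{k}p_{k}\binom{k}{m}\sigma^{k-m}$.
For small $\delta>0$ we then have
\[
\sum_{k}p_{k}(\sigma+\delta)^{k}
=\sum_{m}\frac{\varphi^{(m)}(\sigma)}{m!}\delta^{m}<\infty,
\]
which contradicts the definition of $\sigma$.
\end{proof}

\begin{proof}[Proof of the surjectivity theorem in Theorem \ref{main.thm}]
As power series, $h^{\ast}=h+E$, where
\[
E(r)=\sum_{\mu_{n}<0}|c_{n}|^{2}\bigl(\Phi(4r^{2}|\mu_{n}|)
-\Phi(4r^{2}\mu_{n})\bigr).
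\]
This is a finite sum, so $E$ is entire and, by (\ref{gauss}), integrable against
$q_{t/2}$. By (\ref{gf}), on $(0,R_{1})$ we have
\[
h^{\ast}=e^{-t|\rho|^{2}}\frac{G_{F}^{\prime}}{q_{t/2}}+E.
\]
By hypothesis, the right-hand side extends real-analytically to $(0,\infty)$.
Lemma \ref{pring.lem} shows that $h^{\ast}$ is entire, so the equality holds on
all of $(0,\infty)$. Multiplying by $q_{t/2}$, integrating, and using
$G_{F}(0+)=0$, we find
\[
\int_{0}^{\infty}h^{\ast}q_{t/2}\,dr
=e^{-t|\rho|^{2}}\lim_{R\rightarrow\infty}G_{F}(R)
+\int_{0}^{\infty}E\,q_{t/2}\,dr<\infty.
\]
Thus (\ref{tonelli}) is finite, and $F|_{X}=e^{t\Delta/2}f$ for a unique
$f\in L^{2}(X)$.
\end{proof}

\end{document}
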